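\documentclass[10pt, reqno]{amsart}
\usepackage[a4paper, centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\calG}{\mathcal G}
\newcommand{\calV}{\mathcal V}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathcal F\!\ell}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Bor}{\mathrm{Bor}}
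\newcommand{\Vtx}{\mathrm{Vert}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Eur}{E^{\mathrm{ur}}}
\newcommand{\der}{\mathrm{der}}

\begin{document}

\title{Moduli descriptions of v-sheaf local models via supremum norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Louren\c{c}o, Richarz, Viehmann, and Wedhorn described the v-sheaf local models of essentially tamely ramified groups by finitely many lattice inclusions in parahoric induced modules.
We give a short proof of their theorem.
It needs no tameness hypothesis, and so confirms their conjecture in general.
We read the lattice inclusions as inequalities between supremum norms, and the Iwasawa decomposition of a single element turns these into a relation in the Bruhat order.
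\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singularities of Shimura varieties with parahoric level are governed by local models.
In the book of Rapoport--Zink \cite{RZ96}, these are moduli spaces of lattice chains.
They are flat in some cases \cite{Gor01}, but not in all \cite{Pap00}.
The later constructions \cite{PZ13,SW20,AGLR22} take the closure of a Schubert variety in a degenerating family of affine Grassmannians.
This works for general groups, but does not provide equations.

Louren\c{c}o--Richarz--Viehmann--Wedhorn \cite{LRVW26} recently found equations for the v-sheaf local model at every parahoric level, following earlier Tannakian constructions of Finkelberg--Mirkovi\'c \cite{FM99}, Hartl--Viehmann \cite{HV11}, and Haines \cite{Hai}.
They prove that these equations suffice for essentially tamely ramified groups.
Their proof, the only earlier one we know of, identifies the elementary divisors of extremal weight lattices with weights in the quantum Bruhat graph.
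It uses explicit coordinates on root groups, the character formulas of Feigin--Makedonskyi \cite{FM17a,FM17b}, and the admissibility criteria of Schremmer \cite{Sch24} and Haines--He \cite{HH17}.

We show that no elementary divisor has to be computed.
Admissibility follows from the equations by the Bruhat and Iwasawa decompositions and textbook facts on Coxeter groups.
None of the tools just listed is used, and the argument is the same for split, tame, and wild groups.

\subsection*{Definition of the moduli problem}
Fix a connected reductive group $G$ over a non-archimedean local field $F$, a parahoric model $\calG$ over the ring of integers $O$, and a conjugacy class $\mu$ of geometric cocharacters.
Write $E$ for the reflex field of $\mu$, write $\Eur$ for the largest subfield of $E$ unramified over $F$, and write $I$ for the inertia group of $F$.
The v-sheaf local model $\M_{\calG,\mu}$ is the closure of the Schubert variety $\Gr_{G,\mu}$ in the Beilinson--Drinfeld Grassmannian $\Gr_{\calG,O_E}$.

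A point of $\Gr_{\calG,O_E}$ is locally represented by an element $g\in G(\BdR)$.
Given a set $J$ of representations of $\calG_{O_E}$, the sub-functor $\M^J_{\calG,\mu}\subset\Gr_{\calG,O_E}$ of \cite{LRVW26} is defined by the conditions
\begin{equation}\label{eq:lattice}
\underline\xi^{\underline\mu_{\max}(\calV)}\cdot\big(\calV\otimes_{O_{\Eur}}\BdR^+\big)\subset g\cdot\big(\calV\otimes_{O_{\Eur}}\BdR^+\big),\qquad \calV\in J.
\end{equation}
If $E=\Eur$, the scalar on the left is $\xi^m$, where $m$ is the largest weight of $\mu$ on $\calV$.
The general case is recalled in Section~\ref{sec:functor}.

\subsection*{Main result}
The test set $J(\calG,\mu)$ of \cite{LRVW26} consists of finitely many parahoric induced modules $\calV_{\chi,B}$.
Here $\chi$ runs through suitable generators of the dominant cone and $B$ through the relevant Borel subgroups; see Definition~\ref{def:test}.

\begin{theorem}[Theorem~\ref{thm:moduli}]\label{thm:intro}
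Suppose that $G_\der$ is simply connected and $\pi_1(G)_I$ is torsion-free.
For all $\calG$ and $\mu$, and every set of representations $J\supset J(\calG,\mu)$, one has $\M^J_{\calG,\mu}=\M_{\calG,\mu}$.
\end{theorem}

For essentially tamely ramified $G$, this is \cite[Theorem~1.3]{LRVW26}.
The other groups occur in residue characteristic $2$ and $3$, and with them the theorem settles \cite[Conjectures~4.5, 4.7, and~6.3]{LRVW26}.
We do not reprove the elementary divisor formula \cite[Theorem~1.6]{LRVW26} or the result on smaller test sets \cite[Theorem~1.4]{LRVW26}.
Only definitions are taken from that paper.

\subsection*{Supremum norms and the Iwasawa decomposition}
The content of the theorem lies in the special fiber.
We sketch the argument for a split group at Iwahori level.
Let $\Iw\subset G(\breve F)$ be the Iwahori subgroup, and let $x$ be an element of the Iwahori--Weyl group that satisfies \eqref{eq:lattice}.

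The elements of $\calV_{\chi,B}[\pi^{-1}]$ are functions on $G/U^-$, where $U^-$ is the unipotent radical of the Borel subgroup opposite to $B$.
The lattice $\calV_{\chi,B}$ is the unit ball for the supremum norm over $\Iw$.
Let $y$ be the translation by the $B$-dominant representative of $\mu$.
Then \eqref{eq:lattice} gives
\begin{equation}\label{eq:intro}
|f(x)|\leq\sup_{\kappa\in\Iw}|f(\kappa y)|\qquad\text{for all }f\in\calV_{\chi,B}[\pi^{-1}].
\end{equation}
This space of functions is stable under left translation by all of $G(\breve F)$.
So we may multiply both arguments in \eqref{eq:intro} on the left by any element $z$.
For generic $\kappa$, it follows that the torus part of the Iwasawa decomposition of $z\kappa y$ dominates that of $zx$.
Multiplying on the right by a very dominant translation $t^\lambda$ turns the Iwasawa decomposition into a Bruhat decomposition, and dominance into the Bruhat order.
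For suitable $z$, we obtain
\[
zxt^\lambda\leq z'yt^\lambda\qquad\text{for some }z'\leq z.
\]
We can choose $B$ and $z$ so that the lengths of the three factors on the left add up.
Then the outer factors cancel and $x\leq y$, so $x$ is admissible.

\begin{remark}
Several ideas in this argument come from earlier work.
Moving far into a Weyl chamber, comparing there, and cancelling is the method of Haines--Ng\^o \cite[Section~6]{HN02}.
Haines--He \cite[Section~3]{HH17} combine it with Deodhar's lemma to pass from vertices to facets, as we do.
Schremmer \cite{Sch24} also reduces to very regular elements, and our choice of $B$ is an instance of his length positivity.
The comparison of Iwasawa and Bruhat cells by large translations underlies the semi-infinite Bruhat order; see \cite{Lus80,AGLR22}.
Proposition~\ref{prop:vertex} is a version for norms of \cite[Lemma~5.5, Corollary~5.9]{LRVW26}, and the reduction to the special fiber in Section~\ref{sec:proof} follows \cite[Sections~3, 4, and~7.4]{LRVW26}.
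Our contribution is the direct passage from \eqref{eq:intro} to the Bruhat order in Theorem~\ref{thm:key}.
\end{remark}

\section{Notation and recollections}\label{sec:notation}
This section states the standard results that we use, together with three elementary lemmas.
Throughout, $G_\der$ is simply connected and $\pi_1(G)_I$ is torsion-free.

Let $C$ be a completed algebraic closure of $F$, with absolute value $|\cdot|$ and residue field $\bar k$.
Let $\pi$ be a uniformizer of $F$, and put $q=|\pi|^{-1}$.
We write $\breve F\subset C$ for the completed maximal unramified extension of $F$, and $\breve O$ for its ring of integers.

\subsection{Group theoretic notation}
\subsubsection{Tori and characters}
Let $S$ be a maximal $\breve F$-split torus, defined over $F$, whose enlarged apartment $\mathscr A$ contains the facet $\bff$ of $\calG_{\breve O}$.
Its centralizer $T$ is a maximal torus.
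Let $\Bor$ be the set of Borel subgroups of $G_{\breve F}$ containing $T_{\breve F}$, and fix $B_0\in\Bor$.
The relative Weyl group $W_0$ of $G_{\breve F}$ acts simply transitively on $\Bor$.
For $B\in\Bor$, we write $U^-$ for the unipotent radical of the opposite Borel subgroup.

Dominance refers to $B_0$ unless stated otherwise.
We identify $\mu$ with its dominant representative in $X_*(T)$.
It is fixed by $\Gal_E$ for the Galois action $*$ on the based root datum.
On $I$, the action $*$ is the natural one.
Put $\Lambda=X_*(T)_I$, and let $\mu_I\in\Lambda$ be the image of $\mu$.
For $\chi\in X^*(T)$, let
\[
\bar\chi\in X^*(T)^I_\Q=\Hom(\Lambda,\Q)
\]
be the average of its $I$-orbit.
Averaging commutes with $W_0$.
If $t\in T(\breve F)$ has image $\nu\in\Lambda$ under the Kottwitz map, then
\begin{equation}\label{eq:kottwitz}
|\chi(t)|=q^{-\langle\bar\chi,\nu\rangle}.
\end{equation}
Indeed, this holds for $I$-invariant $\chi$ by \cite[Section~7]{Kot97}, and $|\chi(t)|$ is constant on the $I$-orbit of $\chi$.

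\subsubsection{Weyl groups and the apartment}
For the following, see \cite{HR08} and \cite{Hai18}.
Fix an alcove $\bfa$ with $\bff$ in its closure, a point $b\in\bfa$, and a special vertex $o$ of $\bfa$.
Taking $o$ as the origin, we identify $\mathscr A$ with $\Lambda_\R$ and the Iwahori--Weyl group $W$ with $W_0\ltimes\Lambda$.
We write $t^\nu\in W$ for the element given by $\nu\in\Lambda$, and $\dot x\in G(\breve F)$ for a representative of $x\in W$.
As in \cite{LRVW26}, the element $t^\nu$ acts on $\mathscr A$ as translation by $-\nu$.

The walls in $\mathscr A$ are the hyperplanes $\alpha=n$, for $n\in\Z$ and $\alpha$ in the \'echelonnage root system $\Sigma$.
Each $B\in\Bor$ defines a positive system in $\Sigma$.
The simple coroots of $\Sigma$ are the images in $\Lambda$ of the absolute simple coroots.
The affine Weyl group is $W_0\ltimes\Z\Sigma^\vee$, and $\Lambda/\Z\Sigma^\vee=\pi_1(G)_I$.
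In particular, $\Lambda$ is torsion-free and $W$ acts faithfully on $\mathscr A$.

The hypotheses on $G$ say that $\pi_1(G)$ and $\pi_1(G)_I$ are torsion-free.
So the next lemma applies to the simple coroots both in $X_*(T)$ and in $\Lambda$.

\begin{lemma}\label{lem:cone}
Let $\beta_1,\dots,\beta_r$ be linearly independent elements of a lattice $Y$ such that $Y/\sum\Z\beta_i$ is torsion-free.
Let $X$ generate the cone of linear forms $Y\to\Q$ that are nonnegative on all $\beta_i$.
If $\delta\in Y$ pairs nonnegatively with every element of $X$, then $\delta\in\sum\Z_{\geq0}\beta_i$.
\end{lemma}
\begin{proof}
Extend the $\beta_i$ to a basis of $Y$.
The cone contains the first $r$ coordinate forms, and it contains the others with both signs.
\end{proof}

\subsubsection{The Bruhat order}
The alcove $\bfa$ defines a length function $\ell$ and a Bruhat order $\leq$ on $W$.
The number of walls separating $xb$ from $yb$ is $\ell(x^{-1}y)$.
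For a reflection $r$, one has $y<yr$ if and only if the wall of $r$ does not separate $b$ from $y^{-1}b$.
The following lemma is a form of \cite[Lemma~4.3]{HH17}.

\begin{lemma}\label{lem:coroot}
Let $y\in W$ and $\alpha\in\Sigma$ with $\alpha(y^{-1}b)\geq\alpha(b)$.
Then $y<yt^{\alpha^\vee}$.
\end{lemma}
\begin{proof}
Let $n$ be the integer with $n-1<\alpha(y^{-1}b)<n$.
Let $r$ and $r'$ be the reflections in the walls $\alpha=n$ and $\alpha=n+1$.
We have $\alpha<n$ at $b$ and at $y^{-1}b$, and $\alpha<n+1$ at $b$ and at $ry^{-1}b$.
Hence $y<yr<yrr'$.
Finally, $rr'$ is the translation by $-\alpha^\vee$, which is $t^{\alpha^\vee}$.
\end{proof}

\begin{lemma}\label{lem:cancel}
Suppose that $\ell(zx)=\ell(z)+\ell(x)$ and that $zx\leq z'y$ for some $z'\leq z$.
Then $x\leq y$.
The same holds with all products reversed.
\end{lemma}
\begin{proof}
We use induction on $\ell(z)$.
If $\ell(z)=0$, then $z'=z$ and the claim is clear.
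Otherwise, let $s$ be a simple reflection with $sz<z$.
The map $v\mapsto\min(v,sv)$ preserves the Bruhat order \cite[Proposition~2.5.1]{BB05}.
So $z'':=\min(z',sz')$ satisfies $z''\leq sz$, and
\[
szx=\min(zx,szx)\leq\min(z'y,sz'y)\leq z''y.
\]
The induction hypothesis applies to $sz$.
For the last assertion, take inverses.
\end{proof}

For a facet $\bfe$ in the closure of $\bfa$, let $W_\bfe$ be the group generated by the simple reflections fixing $\bfe$.
Thus $W_o=W_0$, and $W_\bff$ is the intersection of the $W_a$ over the vertices $a\in\Vtx(\bff)$.
Deodhar's lemma \cite{Deo77}, in the form of \cite[Proposition~2.5.1, Theorem~2.6.1]{BB05}, therefore gives:
\begin{enumerate}
\item[(D)] Let $x,y\in W$. If for each $a\in\Vtx(\bff)$ there is $v_a\in W_a$ with $x\leq v_ay$, then the shortest element of $W_\bff x$ is $\leq y$.
\end{enumerate}

\subsubsection{Parahoric subgroups}
For $\bfe$ as above, the parahoric $\breve O$-model $\calG_\bfe$ is smooth and affine with connected fibers.
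Put $K_\bfe=\calG_\bfe(\breve O)$, and write $\Iw$ for the Iwahori subgroup $K_\bfa$.
These are open subgroups of $G(\breve F)$.
We need three facts from Bruhat--Tits theory.
\begin{enumerate}
\item[(B1)] \emph{Bruhat decomposition} (\cite[5.2.12]{BT84}, \cite[Proposition~8]{HR08}).
The group $G(\breve F)$ is the disjoint union of the double cosets $\Iw\,x\,\Iw$ for $x\in W$.
One has $K_\bfe=\Iw\,W_\bfe\,\Iw$ and
\[
\Iw\,z\,\Iw\,y\,\Iw\subset\bigcup_{z'\leq z}\Iw\,z'y\,\Iw\qquad\text{for }y,z\in W.
\]
In particular, $K_\bfe\,y\,\Iw=\Iw\,W_\bfe y\,\Iw$.
\item[(B2)] \emph{Iwasawa decomposition} (\cite[4.4.3]{BT72}, \cite[Section~5.3]{KP23}).
For every $B\in\Bor$, one has $G(\breve F)=K_o\,T(\breve F)\,U^-(\breve F)$.
\item[(B3)] \emph{Reductive quotients} (\cite[Section~3.5]{Tit79}, \cite[Section~8.4]{KP23}).
Let $a$ be a vertex of $\bfa$, and let $H_a$ be the maximal reductive quotient of $\calG_{a,\bar k}$.
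Its roots are the gradients $\nabla\psi$ of the affine roots $\psi$ vanishing at $a$, and its Weyl group is $W_a$.
Every $\bar k$-point of the root group for $\nabla\psi$ lifts to $K_a\cap U_{\nabla\psi}(\breve F)$, where $U_{\nabla\psi}\subset G_{\breve F}$ is the relative root group.
The $\psi$ that are positive on $\bfa$ define a Borel subgroup of $H_a$, whose preimage in $K_a$ is $\Iw$.
\end{enumerate}

\subsection{Recollections on v-sheaf local models}
We refer to \cite[Lectures~19--21]{SW20} and \cite[Section~4]{AGLR22} for the Grassmannian $\Gr_\calG=L\calG/L^+\calG$ over $\Spd O$.
Its generic fiber is the $\BdR^+$-affine Grassmannian.
Its special fiber is the v-sheaf attached to the perfect affine flag variety $\Fl_\calG$.
There, $\BdR^+$ is the ring $W_O(R)$ of $O$-Witt vectors.
A geometric point is a point with values in $\Spa(C',C'^+)$, for an algebraically closed perfectoid field $C'$.
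\begin{enumerate}
\item[(L1)] A closed sub-v-sheaf is determined by its geometric points \cite[Lemma~12.5]{Sch17}.
We may test this after base change to $\Spd O_C$.
\item[(L2)] Each geometric point of the generic fiber lies in the $L^+G$-orbit of $\nu(\xi)$ for a unique dominant $\nu\in X_*(T)$.
It belongs to $\Gr_{G,\mu}$ if and only if $\mu-\nu$ is a sum of positive coroots; see \cite[Section~19.2]{SW20} and \cite[Corollary~4.6]{AGLR22}.
\item[(L3)] Each geometric point of the special fiber lies in the $L^+\calG$-orbit of $\dot x$ for some $x\in W$.
It belongs to $\M_{\calG,\mu}$ if some element of $W_\bff x$ is $\leq t^{w\mu_I}$ for some $w\in W_0$.
\end{enumerate}
The last assertion says that $\M_{\calG,\mu}$ contains the admissible locus.
This is the easier inclusion in \cite[Theorem~6.16]{AGLR22}, and we do not use the other one.
In equal characteristic, $\M_{\calG,\mu}$ is the v-sheaf attached to the global Schubert variety (cf.~\cite[Section~1]{GL24}), and the corresponding reference is \cite[Theorem~6.12]{HR21}.

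\subsection{The moduli functor}\label{sec:functor}
Let $\calV$ be a nonzero representation of $\calG_{O_E}$ on a finite free $O_E$-module.
For an $\Eur$-embedding $\iota\colon E\to C$, put $\calV_\iota=\calV\otimes_{O_E,\iota}C$.
For dominant $\nu\in X_*(T)$, put
\[
\nu_{\max}(\calV_\iota)=\max\{\langle\eta,\nu\rangle\mid\eta\text{ is a weight of }\calV_\iota\}.
\]
The maximum is attained at a dominant weight.

Over $\Spd O_C$, let $\xi_\iota$ generate the kernel of
$\iota\otimes\theta\colon O_E\otimes_{O_{\Eur}}\BdR^+(R^\sharp)\to R^\sharp$,
where $\theta$ is reduction modulo $\xi$.
Up to a unit, the scalar in \eqref{eq:lattice} is
\[
\underline\xi^{\underline\mu_{\max}(\calV)}=\prod_\iota\xi_\iota^{\mu_{\max}(\calV_\iota)}.
\]
In the generic fiber, $O_E\otimes_{O_{\Eur}}\BdR^+=\prod_\iota\BdR^+$ and the scalar is $(\xi^{\mu_{\max}(\calV_\iota)})_\iota$.
This is the property by which it is defined in \cite[Section~4.1]{LRVW26}.
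In the special fiber, every $\xi_\iota$ can be taken to be a uniformizer $\pi_E$ of $E$, so the scalar is
\begin{equation}\label{eq:d}
\pi_E^{d(\calV)},\qquad\text{where }d(\calV)=\sum_\iota\mu_{\max}(\calV_\iota).
\end{equation}

\section{Parahoric induced modules}\label{sec:modules}
We recall the test set and express its lattice conditions through supremum norms.

\subsection{The test set}
Fix a finite Galois extension $\tilde E\subset C$ of $F$ that contains $E$ and splits $T$.
Let $\tilde O$ be its ring of integers.
For $\chi\in X^*(T)^+$ and $B=wB_0w^{-1}$ with $w\in W_0$, consider the regular functions $f$ on $G_{\tilde E}$ with
\begin{equation}\label{eq:equivariance}
f(gtn)=(w\chi)(t)^{-1}f(g)\qquad\text{for }g\in G,\ t\in T,\ n\in U^-.
\end{equation}
Under left translation, they form the dual Weyl module of highest weight $\chi$, which is nonzero and finite-dimensional \cite[Chapter~II.2]{Jan03}.
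The \emph{parahoric induced module} is
\[
\calV_{\chi,B}=\{f\in\tilde O[\calG]\mid f\text{ satisfies \eqref{eq:equivariance}}\},
\]
viewed as a representation of $\calG_{O_E}$ by restriction of scalars.
In \cite{LRVW26}, equivariance is imposed for the closure of $TU^-$ in $\calG_{\tilde O}$.
This is the same condition, because the closure is flat.

For $a\in\Vtx(\bff)$, let $J_a\subset\Bor$ consist of those $B$ for which every affine root that vanishes at $a$ and is positive on $\bfa$ has $B$-positive gradient.
In other words, the $B$-dominant cone with apex $a$ lies in the tangent cone of $\bfa$ at $a$.
The \emph{relevant} Borel subgroups are the elements of $J_\bff=\bigcup_{a\in\Vtx(\bff)}J_a$.

\begin{definition}[{\cite[Condition~6.1, Definition~6.2]{LRVW26}}]\label{def:test}
Let $J_1\subset X^*(T)^+$ be finite.
Let $J_1^0$ be the set of $\chi\in J_1$ such that
\begin{equation}\label{eq:J10}
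\langle\sigma\gamma*\chi,\mu\rangle=\langle\sigma*\chi,\mu\rangle\qquad\text{for all }\sigma\in I,\ \gamma\in\Gal_E.
\end{equation}
Assume that $J_1$ generates the cone $X^*(T)^+_\Q$, and that the averages $\bar\chi$ for $\chi\in J_1^0$ generate the cone $X^*(T)^{I,+}_\Q$.
The associated test set is
\[
J(\calG,\mu)=\{\calV_{\chi,B}\mid\chi\in J_1,\ B\in J_\bff\}.
\]
\end{definition}

\subsection{Supremum norms}
Put $L=\tilde E\breve F\subset C$.
For $f\in L[G]$ and a bounded subset $\Omega\subset G(\breve F)$, write
\[
\|f\|_\Omega=\sup_{g\in\Omega}|f(g)|.
\]
The following maximum principle is standard; compare \cite[Section~1.7]{BT84}.

\begin{lemma}\label{lem:max}
Let $f\in L[G]$, and let $\bfe$ be a facet in the closure of $\bfa$.
\begin{enumerate}
\item One has $\|f\|_{K_\bfe}\leq1$ if and only if $f\in O_L[\calG_\bfe]$, and $\|f\|_{K_\bfe}=0$ only if $f=0$.
\item There is a dense open subset of $\calG_{\bfe,\bar k}$ such that $|f(\kappa)|=\|f\|_{K_\bfe}$ for every $\kappa\in K_\bfe$ whose reduction lies in it.
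\item Any finitely many functions in $L[G]$ attain their suprema over $K_\bfe$ at a common point.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $f\neq0$.
Since $O_L[\calG_\bfe]$ is a noetherian domain, we can write $f=cf_0$ with $c\in L^\times$ and with $f_0\in O_L[\calG_\bfe]$ nonzero on the special fiber.
This fiber is integral, and $K_\bfe\to\calG_\bfe(\bar k)$ is surjective by smoothness.
We have $|f_0|\leq1$ on $K_\bfe$, with equality exactly over the dense open set where the reduction of $f_0$ does not vanish.
So $\|f\|_{K_\bfe}=|c|$, which gives (1) and (2).
For (3), intersect the open sets from (2).
\end{proof}

Let $V_{\chi,B}\subset L[G]$ be the space of functions satisfying \eqref{eq:equivariance}.
By flat base change and Lemma~\ref{lem:max}(1),
\begin{equation}\label{eq:ball}
\calV_{\chi,B}\otimes_{\tilde O}O_L=\{f\in V_{\chi,B}\mid\|f\|_{K_\bff}\leq1\}.
\end{equation}
This also shows that $\calV_{\chi,B}$ is finite free, because the unit ball of a norm on a finite-dimensional $L$-vector space is a lattice.
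For $B=wB_0w^{-1}$ and $f\in V_{\chi,B}$, equation \eqref{eq:kottwitz} gives
\begin{equation}\label{eq:scale}
|f(g\,\dot t^\nu n)|=q^{\langle w\bar\chi,\nu\rangle}|f(g)|\qquad\text{for }g\in G(\breve F),\ \nu\in\Lambda,\ n\in U^-(\breve F).
\end{equation}

\subsection{Relevant Borel subgroups}
A bound at the facet $\bff$ for the relevant Borel subgroups gives a bound at each vertex for all Borel subgroups.

\begin{proposition}\label{prop:vertex}
Let $g\in G(\breve F)$, $\chi\in X^*(T)^+$, and $c>0$.
Suppose that $\|f\|_{gK_\bff}\leq c\|f\|_{K_\bff}$ for all $B\in J_\bff$ and $f\in V_{\chi,B}$.
Then $\|f\|_{gK_a}\leq c\|f\|_{K_a}$ for all $a\in\Vtx(\bff)$, $B\in\Bor$, and $f\in V_{\chi,B}$.
\end{proposition}
\begin{proof}
First let $B\in J_a$.
By (B3), the group $\Iw$ is the preimage of a Borel subgroup of $H_a$ whose roots are $B$-positive.
The image of $K_a\cap U^-(\breve F)$ therefore contains the opposite unipotent radical.
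So $\Iw\cdot(K_a\cap U^-(\breve F))$ contains the preimage of the big cell of $H_a$.
By Lemma~\ref{lem:max}(2), each $f\in V_{\chi,B}$ attains its supremum over $K_a$ on this set.
As $f$ is right $U^-$-invariant and $\Iw\subset K_\bff\subset K_a$, we get
\[
\|f\|_{\Iw}=\|f\|_{K_\bff}=\|f\|_{K_a}.
\]
Applying this to $f$ and to $f(g\,\cdot\,)\in V_{\chi,B}$ proves the claim for $B\in J_a$.

Now let $B$ be arbitrary.
The group $W_a$ is transitive on the positive systems of $H_a$, so $B'=\dot vB\dot v^{-1}$ lies in $J_a$ for some $v\in W_a$.
If $f\in V_{\chi,B}$, then $f(\,\cdot\,\dot v)\in V_{\chi,B'}$.
Since $\dot v\in K_a$, these two functions have the same supremum over $K_a$, and the same supremum over $gK_a$.
\end{proof}

\section{Admissibility via supremum norms}\label{sec:key}
This section contains the main argument.
Fix a finite set $X\subset X^*(T)^+$ such that the averages $\bar\chi$ for $\chi\in X$ generate the cone $X^*(T)^{I,+}_\Q$.

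\begin{theorem}\label{thm:key}
Let $x,y\in W$, and let $\bfe$ be a facet in the closure of $\bfa$.
Let $B\in\Bor$ be such that $x^{-1}b-b$ is $B$-dominant.
Suppose that
\begin{equation}\label{eq:hyp}
|f(\dot x)|\leq\|f\|_{K_\bfe\dot y}\qquad\text{for all }\chi\in X\text{ and }f\in V_{\chi,B}.
\end{equation}
Then $x\leq vy$ for some $v\in W_\bfe$.
\end{theorem}
\begin{proof}
Write $B=wB_0w^{-1}$.
In this proof, dominance and positivity refer to $B$.

\smallskip
\emph{Step 1: Lengthening $x$.}
As $b$ lies on no wall, there is $u\in W_0$ such that $-u^{-1}b$ is strictly dominant.
Choose $\nu\in\Lambda$ such that $u^{-1}b+\nu-x^{-1}b$ is dominant, and put
\[
z=ut^\nu x^{-1},\qquad\dot z=\dot u\,\dot t^\nu\dot x^{-1}.
\]
Let $\lambda\in\Lambda$ be dominant.
In the sequence of points
\[
t^\lambda b=b-\lambda,\qquad b,\qquad x^{-1}b,\qquad(zx)^{-1}b=u^{-1}b+\nu,
\]
each is obtained from the previous one by adding a dominant vector.
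So every positive root increases weakly along the sequence, and no wall is crossed twice.
Counting walls gives
\begin{equation}\label{eq:additive}
\ell(zxt^\lambda)=\ell(z)+\ell(x)+\ell(t^\lambda).
\end{equation}

\smallskip
\emph{Step 2: An Iwasawa decomposition.}
For each $\chi\in X$, choose $f_\chi\in V_{\chi,B}$ with
\[
|f_\chi(\dot u)|=\|f_\chi\|_{K_o}=1.
\]
To find it, take any nonzero element of $V_{\chi,B}$, translate it on the left by an element of $K_o$ so that its supremum over $K_o$ is attained at $\dot u$, and rescale.
By Lemma~\ref{lem:max}(3), the functions $f_\chi(\dot z\,\cdot\,\dot y)$ attain their suprema over $K_\bfe$ at a common point $\kappa$.
Using (B2), write
\[
h:=\dot z\kappa\dot y=\kappa_o\,\dot t^{\nu'}n\qquad\text{with }\kappa_o\in K_o,\ \nu'\in\Lambda,\ n\in U^-(\breve F).
\]
Apply \eqref{eq:hyp} to $f_\chi(\dot z\,\cdot\,)\in V_{\chi,B}$.
Together with \eqref{eq:scale}, this gives
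\[
q^{\langle w\bar\chi,\nu\rangle}=|f_\chi(\dot z\dot x)|\leq|f_\chi(h)|=q^{\langle w\bar\chi,\nu'\rangle}|f_\chi(\kappa_o)|\leq q^{\langle w\bar\chi,\nu'\rangle}
\]
for all $\chi\in X$.
By Lemma~\ref{lem:cone}, the difference $\nu'-\nu$ is a sum of positive coroots of $\Sigma$.

\smallskip
\emph{Step 3: Passage to the Bruhat order.}
Let $\lambda$ be a positive multiple of a fixed strictly dominant cocharacter of $S$, so that $\lambda(\pi)$ represents $t^\lambda$.
None of the earlier choices depends on $\lambda$.
For a large enough multiple, the following hold.
\begin{enumerate}
\item[(a)] \emph{One has $\lambda(\pi)^{-1}n\lambda(\pi)\in\Iw$.}
Indeed, these conjugates tend to $1$, and $\Iw$ is open.
\item[(b)] \emph{One has $ut^{\nu+\lambda}\leq ut^{\nu'+\lambda}$.}
Indeed, pass from $\nu$ to $\nu'$ by adding one positive coroot at a time.
For each of the finitely many elements $\eta$ on the way, the vector $(ut^{\eta+\lambda})^{-1}b-b=u^{-1}b+\eta+\lambda-b$ is dominant.
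So Lemma~\ref{lem:coroot} applies at each step.
\item[(c)] \emph{The element $ut^{\nu'+\lambda}$ is the minimum of $W_0t^{\nu'+\lambda}$ for the Bruhat order.}
Indeed, $t^{\nu'+\lambda}b=b-\nu'-\lambda$ and $u^{-1}b$ are both strictly antidominant.
So no wall through $o$ separates $ut^{\nu'+\lambda}b$ from $b$.
\end{enumerate}

We now locate $h\lambda(\pi)$ in the Bruhat decomposition in two ways, using (B1).
By (a), it lies in $K_o\,t^{\nu'+\lambda}\,\Iw=\Iw\,W_0t^{\nu'+\lambda}\,\Iw$.
Since it equals $\dot z\kappa\dot y\lambda(\pi)$, it also lies in $\Iw\,z'vyt^\lambda\,\Iw$ for some $z'\leq z$ and $v\in W_\bfe$.
Hence $z'vyt^\lambda\in W_0t^{\nu'+\lambda}$.
By (b) and (c),
\[
zxt^\lambda=ut^{\nu+\lambda}\leq ut^{\nu'+\lambda}\leq z'vyt^\lambda.
\]
In view of \eqref{eq:additive}, Lemma~\ref{lem:cancel} gives first $xt^\lambda\leq vyt^\lambda$, and then $x\leq vy$.
\end{proof}

\begin{corollary}\label{cor:admissible}
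Let $x\in W$, and suppose that
\begin{equation}\label{eq:norm}
\|f\|_{\dot xK_\bff}\leq q^{\langle\bar\chi,\mu_I\rangle}\|f\|_{K_\bff}\qquad\text{for all }\chi\in X,\ B\in J_\bff,\ f\in V_{\chi,B}.
\end{equation}
Then the shortest element of $W_\bff x$ is $\leq t^{w\mu_I}$ for some $w\in W_0$.
\end{corollary}
\begin{proof}
Choose $B=wB_0w^{-1}$ such that $x^{-1}b-b$ is $B$-dominant, and put $y=t^{w\mu_I}$.
Let $a\in\Vtx(\bff)$.
For $\chi\in X$ and $f\in V_{\chi,B}$, Proposition~\ref{prop:vertex} and \eqref{eq:scale} give
\[
|f(\dot x)|\leq q^{\langle\bar\chi,\mu_I\rangle}\|f\|_{K_a}=\|f\|_{K_a\dot y}.
\]
By Theorem~\ref{thm:key}, we have $x\leq v_ay$ for some $v_a\in W_a$.
As $y$ does not depend on $a$, we conclude by (D).
\end{proof}

\section{Proof of the moduli description}\label{sec:proof}
It remains to write out the conditions \eqref{eq:lattice} in the two fibers.
Fix a set $J\supset J(\calG,\mu)$ of nonzero representations of $\calG_{O_E}$.

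We first compute the maximal weights of the test representations.
Since $E/\Eur$ is totally ramified, every $\Eur$-embedding $\iota\colon E\to C$ is the restriction of some $\sigma\in I$.
The extensions of $\iota$ to $\tilde E$ are the $\sigma\gamma$ with $\gamma\in\Gal(\tilde E/E)$.
So $(\calV_{\chi,B})_\iota$ is the direct sum of the dual Weyl modules with highest weights $\sigma\gamma*\chi$.
For dominant $\nu\in X_*(T)$, it follows that
\begin{equation}\label{eq:weights}
\nu_{\max}\big((\calV_{\chi,B})_\iota\big)=\max_{\gamma\in\Gal_E}\langle\sigma\gamma*\chi,\nu\rangle.
\end{equation}

\subsection{The generic fiber}
\begin{proposition}\label{prop:generic}
The functor $\M^J_{\calG,\mu}$ is a closed, $L^+\calG$-stable sub-v-sheaf of $\Gr_{\calG,O_E}$ with generic fiber $\Gr_{G,\mu}$.
In particular, it contains $\M_{\calG,\mu}$.
\end{proposition}
\begin{proof}
The group $\calG(\BdR^+)$ preserves the left side of \eqref{eq:lattice}, which gives stability.
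Each condition \eqref{eq:lattice} says that the matrix entries of $g^{-1}\underline\xi^{\underline\mu_{\max}(\calV)}$ lie in $\BdR^+$.
For $c\in\xi^{-m}\BdR^+(R^\sharp)$, the locus where $c\in\xi^{1-m}\BdR^+$ is the vanishing locus of $\theta(\xi^mc)\in R^\sharp$.
Closedness follows by induction on $m$.

Let $\nu\in X_*(T)$ be dominant.
The element $\nu(\xi)$ acts on the weight space of $\eta$ by $\xi^{\langle\eta,\nu\rangle}$.
So it satisfies \eqref{eq:lattice} if and only if
\[
\nu_{\max}(\calV_\iota)\leq\mu_{\max}(\calV_\iota)\qquad\text{for all }\calV\in J\text{ and all }\iota.
\]
These inequalities hold if $\mu-\nu$ is a sum of positive coroots, because the maxima are attained at dominant weights.
Conversely, assume that they hold.
Take $\sigma=1$ in \eqref{eq:weights} and recall that $\Gal_E$ fixes $\mu$.
We get $\langle\chi,\nu\rangle\leq\langle\chi,\mu\rangle$ for all $\chi\in J_1$.
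By Lemma~\ref{lem:cone}, the difference $\mu-\nu$ is a sum of positive coroots.
Now (L1) and (L2) identify the generic fiber with $\Gr_{G,\mu}$.
\end{proof}

\subsection{The special fiber}
\begin{proposition}\label{prop:special}
Every geometric point of the special fiber of $\M^J_{\calG,\mu}$ belongs to $\M_{\calG,\mu}$.
\end{proposition}
\begin{proof}
Such a point, with values in a field $C'$, lies in the $L^+\calG$-orbit of $\dot x$ for some $x\in W$.
By stability, $\dot x$ satisfies \eqref{eq:lattice} over $W_O(C')$.

Let $\chi\in J_1^0$ and $B\in J_\bff$, and put $d=d(\calV_{\chi,B})$ as in \eqref{eq:d}.
The condition for $\calV_{\chi,B}$ says that the matrix of $\pi_E^d\dot x^{-1}$ has entries in $W_O(C')\cap\breve F=\breve O$.
So this operator preserves $\calV_{\chi,B}\otimes_{O_{\Eur}}\breve O$.
It is linear over $\tilde O\otimes_{O_{\Eur}}\breve O$.
Extending scalars along the multiplication map from this ring to $O_L$, we see that it preserves the unit ball \eqref{eq:ball}.
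We have $\dot x^{-1}f=f(\dot x\,\cdot\,)$, and every nonzero $f\in V_{\chi,B}$ can be scaled to have norm $1$.
Therefore
\[
\|f\|_{\dot xK_\bff}\leq|\pi_E|^{-d}\,\|f\|_{K_\bff}\qquad\text{for all }f\in V_{\chi,B}.
\]

By \eqref{eq:J10} and \eqref{eq:weights}, the term of $d$ indexed by $\iota=\sigma|_E$ is $\langle\sigma*\chi,\mu\rangle$.
Averaging over $\sigma\in I$ gives $d=[E:\Eur]\,\langle\bar\chi,\mu_I\rangle$.
Hence $|\pi_E|^{-d}=q^{\langle\bar\chi,\mu_I\rangle}$, and \eqref{eq:norm} holds with $X=J_1^0$.
The claim follows from Corollary~\ref{cor:admissible} and (L3).
\end{proof}

We can now prove Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:moduli}
One has $\M^J_{\calG,\mu}=\M_{\calG,\mu}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:generic}, we have an inclusion of closed sub-v-sheaves $\M_{\calG,\mu}\subset\M^J_{\calG,\mu}$, which is an equality on generic fibers.
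By Proposition~\ref{prop:special}, both have the same geometric points in the special fiber.
They are equal by (L1).
\end{proof}

\end{document}
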